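\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wi}{\mathbb{W}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\f}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unique ergodicity for a walking droplet]{A short proof of unique ergodicity for a walking droplet in hydrodynamic pilot--wave theory}
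\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Langevin equation with infinite memory that models a randomly forced walking droplet. Nguyen and Oza proved that it has a unique statistically steady state when the confining potential dominates the pilot-wave force. We give a short proof in which existence and uniqueness follow from one contraction inequality. A deterministic change of variables removes the degeneracy of the noise, and erasing the remote past makes Doeblin's argument available. No compactness argument, hypoellipticity or ergodic theorem is needed. The proof works under weaker hypotheses, and also gives convergence to the steady state in total variation on time windows of any fixed length.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A drop of oil bouncing on a vibrating bath can be propelled by the waves left by its own earlier impacts, as Couder and his collaborators observed in 2005~\cite{CPFB}. The stroboscopic model~\cite{ORB} describes the horizontal position $x$ and velocity $v$ of such a ``walker''. With an external potential $U$, a Brownian forcing $W$, and the physical constants normalized as in~\cite{NO}, the model is
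\begin{equation}\label{eqn:droplet}
\begin{aligned}
\dd x(t)&=v(t)\,\dd t,\\
\dd v(t)&=-v(t)\,\dd t-U'(x(t))\,\dd t-\int_{-\infty}^t H(x(t)-x(s))K(t-s)\,\dd s\,\dd t+\dd W(t).
\end{aligned}
\end{equation}
Here $H$ describes the slope of a single wave and $K$ its decay in time. In the physical example, $H$ is a multiple of the Bessel function $\mathrm{J}_1$ and $K$ is an exponential.

Stationary solutions of equations driven by their whole past were first constructed by It\^o and Nisio~\cite{IN}. Uniqueness arguments based on Girsanov's theorem were developed in~\cite{Bakhtin,BM,EMS}. Following these works, Nguyen and Oza~\cite{NO} proved that~\eqref{eqn:droplet} has exactly one invariant measure carried by slowly growing paths. They obtain existence from exponential moments, increment estimates and the Krylov--Bogoliubov procedure on path space. Uniqueness is a separate argument, which uses the ergodic decomposition, Birkhoff's theorem, H\"ormander's theorem for the memoryless equation, and changes of measure in two auxiliary truncated systems. Their later paper~\cite{NO2} allows singular potentials and proves exponential mixing, for smooth $U$ of polynomial growth. It verifies the hypotheses of the weak Harris theorem~\cite{BKS,HMS} through an irreducibility argument and estimates on the derivative of the flow.

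Our purpose is to prove the results of~\cite{NO}, cf.\ Theorems~\ref{thm:existence} and~\ref{thm:unique}, by a more direct route. Consider all initial laws whose mean energy is below a suitable level. Let $D(t)$ be the largest total variation distance between two of the corresponding solutions, observed on a window $[t-\ell,t]$. We show that, for all $n\ge\ell$,
\begin{equation}\label{ineq:main}
D(t+n+2+S)\le(1-\varepsilon)D(t)+Ce^{-\delta n/2},
\end{equation}
where $\delta$ is the decay rate of $K$, and $\varepsilon,S,C>0$ do not depend on $t$ or $n$. The reason is simple. After a long run, two solutions have the same recent past with probability $\varepsilon$. Erasing their remote pasts hardly affects the future, and afterwards they have the \emph{same state} with probability $\varepsilon$. Inequality~\eqref{ineq:main} forces $D(t)\to0$. All solutions therefore converge in law to one limit, which gives existence and uniqueness together. The estimates behind~\eqref{ineq:main} are one Lyapunov inequality and one bound on a Girsanov density.

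The ingredients have well-known antecedents. Splitting off a common part of two laws is Doeblin's argument; see~\cite{HM} for its use with a Lyapunov function. Its extension to fading memory goes back to Doeblin and Fortet~\cite{DF}. The closest precedent that we know for our use of it is the work of Bricmont, Kupiainen and Lefevere~\cite{BKL}, who approximate the low modes of the stochastic Navier--Stokes equation by a Markov chain on long time blocks. Our Lyapunov function is the usual one for Langevin dynamics~\cite{MSH}, with a memory term added as in~\cite{NO}. The change of variables is a form of the deterministic steering used for kinetic equations in~\cite{BWY,GW}, and inequality~\eqref{ineq:Hellinger} is a Hellinger estimate of the kind studied in~\cite{KLS}. We prove each of these facts in the form needed. What we add is their combination into~\eqref{ineq:main}, which replaces both halves of the earlier proof.

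Section~\ref{sec:main-result} contains the hypotheses and the statements, and Section~\ref{sec:moment-bound} the Lyapunov inequality. The theorems are proved in Section~\ref{sec:existence-uniqueness}. The Appendix supplies the routine construction of the solutions.

\section{Assumptions and main results}\label{sec:main-result}

Let $\C=C((-\infty,0];\rbb^2)$ be the space of pasts $\xi=(x,v)$, with the topology of locally uniform convergence. When $\xi$ has been continued to positive times, we write $\xi_t=\xi(t+\cdot)\in\C$ for its past at time $t$. The memory integral in~\eqref{eqn:droplet} is then $F(\xi_t)$, where
\[
F(\xi)=\int_{-\infty}^0H(x(0)-x(s))K(-s)\,\dd s .
\]
The following two hypotheses are in force throughout.

\begin{assumption}\label{cond:HK}
The functions $K$ and $H$ are Borel and, for some $a,\delta>0$ and $p\ge0$,
\[
|K(t)|\le ae^{-\delta t},\quad t\ge0,\qquad |H(x)|\le a(1+|x|^p),\quad x\in\rbb.
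\]
\end{assumption}

\begin{assumption}\label{cond:U}
The potential $U$ belongs to $C^1(\rbb;[1,\infty))$ and, for some $a_1,a_2,a_3>0$,
\[
xU'(x)\ge a_1U(x)-a_2,\qquad U(x)\ge a_3x^2,\qquad \lim_{|x|\to\infty}\frac{|x|^{2p}}{U(x)}=0.
\]
\end{assumption}

\begin{remark}\label{rem:assumptions}
The hypotheses of~\cite{NO} imply ours, with $p$ equal to their $p_1$. Their kernel is nonnegative with $K'\le-\delta K$, so that $K(t)\le K(0)e^{-\delta t}$. Their potential is bounded below by $1$ and by a positive multiple of $|x|^{2\max\{1,p+\varepsilon_1\}}$, where $\varepsilon_1>0$, and this gives the last two conditions on $U$. The remaining conditions are the same as theirs. Their upper bounds on $|H'|$ and $|U'|$ are not needed here.
\end{remark}

Put $w(x)=1+|x|^{2p}$. Our phase space is the Borel set
\[
\X=\{\xi\in\C:m(\xi)<\infty\},\qquad\text{where}\quad m(\xi)=\int_{-\infty}^0e^{\delta s}w(x(s))\,\dd s.
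\]
The functional $F$ is well defined on $\X$, cf.~\eqref{ineq:memory}, and a continuous continuation of $\xi\in\X$ satisfies $\xi_t\in\X$ for all $t$. Moreover, $\X$ contains each of the spaces
\[
\C_\varrho=\Big\{\xi\in\C:\sup_{s\le0}\frac{|x(s)|+|v(s)|}{1+|s|^\varrho}<\infty\Big\},\qquad\varrho>0.
\]

\begin{definition}\label{def:solution}
A solution with initial past $\xi\in\X$ is a continuous adapted process $(x,v)$, on some filtered probability space with a Brownian motion $W$, that equals $\xi$ on $(-\infty,0]$ and satisfies the integral form of~\eqref{eqn:droplet} for $t\ge0$.
\end{definition}

We describe all solutions by one scalar process. Fix a smooth $\chi:\rbb\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$, and set $\f_\xi(t)=(x(0)+tv(0))\chi(t)$. Let $\Omega=\{u\in C([0,\infty);\rbb):u(0)=0\}$, with canonical filtration $(\G_t)$ and Wiener measure $\Wi$. The continuous continuations of $\xi$ with $x'=v$ on $[0,\infty)$ are exactly the paths
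\begin{equation}\label{form:u}
x(t)=\f_\xi(t)+\int_0^tu(s)\,\dd s,\qquad v(t)=\f_\xi'(t)+u(t),\qquad t\ge0,
\end{equation}
with $u\in\Omega$. The point of these coordinates is that \emph{for $t\ge1$, the right-hand sides do not involve $\xi$}. Equation~\eqref{eqn:droplet} becomes the nondegenerate equation
\begin{equation}\label{eqn:u}
\dd u=b_\xi\,\dd t+\dd W,\qquad b_\xi(t,u)=-\f_\xi''(t)-v(t)-U'(x(t))-F(\xi_t),
\end{equation}
in which the initial past enters only through the drift.

\begin{proposition}\label{prop:well-posed}
Every $\xi\in\X$ admits a solution. For any solution, the law $Q_\xi$ of $u$ is given on each $\G_T$ by the density
\begin{equation}\label{form:density}
Z^\xi_T=\exp\Big\{\int_0^Tb_\xi\,\dd u-\frac12\int_0^Tb_\xi^2\,\dd t\Big\}
\end{equation}
with respect to $\Wi$. The kernels $P_t(\xi,\cdot)=Q_\xi(\xi_t\in\cdot)$ form a Markov semigroup on $\X$.
\end{proposition}

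The proof is in Appendix~\ref{sec:well-posed}. A probability measure $\mu$ on $\X$ is \emph{invariant} if $\mu P_t=\mu$ for all $t\ge0$. We write $\|\nu-\nu'\|=\sup_B|\nu(B)-\nu'(B)|$ for the total variation distance, and $\|\nu-\nu'\|_\ell$ for the same distance between the marginals on $C([-\ell,0];\rbb^2)$.

\begin{theorem}\label{thm:existence}
Under Assumptions~\ref{cond:HK} and~\ref{cond:U}, equation~\eqref{eqn:droplet} has an invariant probability measure $\mu$ such that $\mu(\C_\varrho)=1$ for every $\varrho>0$. Moreover,
\begin{equation}\label{lim:TV}
\lim_{t\to\infty}\|P_t(\xi,\cdot)-\mu\|_\ell=0\qquad\text{for all }\xi\in\X\text{ and }\ell\ge1.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:unique}
Under the same assumptions, $\mu$ is the only invariant probability measure on $\X$. In particular, no other invariant probability measure gives full mass to any $\C_\varrho$.
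\end{theorem}

\begin{remark}
The semigroup in~\cite{NO} is defined through strong solutions. These are solutions in the sense of Definition~\ref{def:solution}, so by Proposition~\ref{prop:well-posed} that semigroup coincides with ours on $\X$. In view of Remark~\ref{rem:assumptions}, the two theorems above contain \cite[Theorems~2.10 and~2.12]{NO}. We neither use nor prove strong existence. Only laws enter the statements, and weak solutions suit a drift that need not be locally Lipschitz.
\end{remark}

\section{Moment bounds of the solutions}\label{sec:moment-bound}

The letter $C$ stands for constants depending only on $U,H,K,\chi$ and on any argument displayed. Since $H(x-y)^2\le C(w(x)+w(y))$, the Cauchy--Schwarz inequality for the measure $e^{\delta s}\dd s$ gives
\begin{equation}\label{ineq:memory}
\Big(\int_{-\infty}^{-r}|H(x(0)-x(s))K(-s)|\,\dd s\Big)^2\le Ce^{-\delta r}\big(w(x(0))+m(\xi)\big),\qquad r\ge0.
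\end{equation}
For a constant $A>0$ to be chosen, define
\[
V(x,v)=U(x)+\tfrac14v^2+\tfrac14(x+v)^2,\qquad\Psi(\xi)=V(\xi(0))+A\,m(\xi)\ge1,
\]
and let $\tau_N=\inf\{t\ge0:\Psi(\xi_t)\ge N\}$. By Assumption~\ref{cond:U}, we have $x^2+v^2+w(x)\le CV$ and $V\le C(U+v^2)$.

\begin{lemma}\label{lem:moment-bound}
There are positive constants $A$, $c$ and $M_1,M_2,\dots$ such that, for every solution with initial past $\xi\in\X$ and every integer $k\ge1$,
\begin{align}
\E\,\Psi(\xi_t)^k&\le e^{-ct}\Psi(\xi)^k+M_k,&&t\ge0,\label{ineq:moment}\\
\P(\tau_N\le T)&\le N^{-k}\big(\Psi(\xi)^k+cM_kT\big),&&N,T>0.\label{ineq:maximal}
\end{align}
For~\eqref{ineq:maximal}, the equation only has to hold up to time $T\wedge\tau_N$.
\end{lemma}

\begin{proof}
Let $g=v+x/2$, so that $g^2\le2V$. As $\frac{\dd}{\dd t}m(\xi_t)=w(x(t))-\delta m(\xi_t)$, It\^o's formula gives $\dd\Psi=L\,\dd t+g\,\dd W$, where
\[
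L=\tfrac12\big(1-v^2-xU'(x)\big)-gF+A(w-\delta m).
\]
The first term is at most $C-3c_0V$ for some $c_0>0$. By~\eqref{ineq:memory} with $r=0$,
\[
|gF|\le c_0V+F^2/(2c_0)\le c_0V+C_1(w+m).
\]
Take $A=2C_1/\delta$. Since $w/U\to0$ at infinity, $(C_1+A)w\le c_0V+C$. Hence $L\le C-2c\Psi$, with $2c=\min\{c_0,\delta/2\}$. It follows that the drift of $\Psi^k$ is at most
\[
k\Psi^{k-1}(C-2c\Psi)+k(k-1)\Psi^{k-1}\le c\,(M_k-\Psi^k)
\]
if $M_k$ is large. Stopping at $T\wedge\tau_N$, we obtain $\E\,\Psi(\xi_{T\wedge\tau_N})^k\le\Psi(\xi)^k+cM_kT$, and thus~\eqref{ineq:maximal}. Likewise, the drift of $e^{ct}\Psi^k$ is at most $cM_ke^{ct}$, so stopping at $t\wedge\tau_N$ and applying Fatou's lemma yields~\eqref{ineq:moment}.
\end{proof}

\section{Existence and uniqueness of the invariant measure}\label{sec:existence-uniqueness}

For $n\ge1$, we erase the remote past of $\xi$ by setting $\xi^{(n)}(s)=\chi(-s-n)\,\xi(s)$. This path equals $\xi$ on $[-n,0]$, is determined by the restriction of $\xi$ to $[-n-1,0]$, and satisfies $\Psi(\xi^{(n)})\le\Psi(\xi)$. We need two auxiliary lemmas, whose proofs are postponed to Section~\ref{sec:lemmas}. The first says that erasing has little effect. The second says that two solutions overlap on arbitrarily long windows.

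\begin{lemma}\label{lem:erase}
For all $\xi\in\X$, $n\ge1$ and $t\ge0$,
\[
\|P_t(\xi,\cdot)-P_t(\xi^{(n)},\cdot)\|_n\le Ce^{-\delta n/2}\,\Psi(\xi).
\]
\end{lemma}

\begin{lemma}\label{lem:overlap}
For every $R>0$ there is $\varepsilon_R\in(0,1)$ such that, if $\Psi(\xi),\Psi(\zeta)\le R$, then
\[
\|P_{n+1}(\xi,\cdot)-P_{n+1}(\zeta,\cdot)\|_n\le1-\varepsilon_R\qquad\text{for all }n\ge1.
\]
\end{lemma}

\subsection{Proofs of the main results}

We call a function on $\C$ \emph{local} if it is bounded, Borel, and depends only on the restriction of the path to some $[-\ell,0]$. Such functions determine probability measures on $\C$.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
\emph{1. Contraction.} Let $\M$ be the set of probability measures $\nu$ on $\X$ with $\nu(\Psi)\le2M_1$. Fix $\ell\ge1$ and put
\[
D(t)=\sup_{\nu_1,\nu_2\in\M}\|\nu_1P_t-\nu_2P_t\|_\ell,\qquad\varepsilon=\tfrac14\varepsilon_{4M_1},\qquad S=c^{-1}\log4.
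\]
Take $\nu_1,\nu_2\in\M$ and $n\ge\ell$. Each $\nu_i$ gives mass at least $\frac12$ to $\{\Psi\le4M_1\}$. Integrating Lemma~\ref{lem:overlap} against $\nu_1\otimes\nu_2$, we get
\[
\|\nu_1P_{n+2}-\nu_2P_{n+2}\|_{n+1}\le1-\varepsilon.
\]
Let $\lambda_i$ be the image of $\nu_iP_{n+2}$ under $\xi\mapsto\xi^{(n)}$. This map only sees the window $[-n-1,0]$, so $\|\lambda_1-\lambda_2\|\le1-\varepsilon$ in the \emph{full} total variation distance. Thus there are probability measures $\alpha,\gamma_1,\gamma_2$ with
\[
\lambda_i=\varepsilon\alpha+(1-\varepsilon)\gamma_i,\qquad i=1,2.
\]
By~\eqref{ineq:moment}, $\lambda_i(\Psi)\le\nu_iP_{n+2}(\Psi)\le3M_1$. Hence $\gamma_i(\Psi)\le4M_1$, and $\gamma_iP_S\in\M$ by~\eqref{ineq:moment} again. Consequently,
\[
\|\lambda_1P_{S+t}-\lambda_2P_{S+t}\|_\ell\le(1-\varepsilon)D(t).
\]
On the other hand, integrating Lemma~\ref{lem:erase} against $\nu_iP_{n+2}$ gives
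\[
\|\nu_iP_{n+2+S+t}-\lambda_iP_{S+t}\|_\ell\le Ce^{-\delta n/2}.
\]
The last two bounds prove~\eqref{ineq:main}. Letting $t\to\infty$ and then $n\to\infty$, we find $\limsup D\le(1-\varepsilon)\limsup D$. Since $D\le1$, this means that $D(t)\to0$.

\smallskip
\emph{2. The limit.} By~\eqref{ineq:moment}, $P_s(\xi,\cdot)\in\M$ for all large $s$. For $\xi,\zeta\in\X$ and every $T$, we therefore have
\[
\limsup_{t,t'\to\infty}\|P_t(\xi,\cdot)-P_{t'}(\zeta,\cdot)\|_\ell\le D(T).
\]
So the marginals of $P_t(\xi,\cdot)$ on $[-\ell,0]$ are Cauchy in total variation, and their limit does not depend on $\xi$. These limits are consistent in $\ell$. By Kolmogorov's extension theorem they define a probability measure $\mu$ on $\C$, which satisfies~\eqref{lim:TV}. The function $\Psi^k$, equal to $+\infty$ off $\X$, is an increasing limit of local functions. Hence~\eqref{ineq:moment} gives $\mu(\Psi^k)\le M_k$, and in particular $\mu(\X)=1$.

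To check invariance, let $f:\C\to[0,1]$ be local and $s\ge0$. The function $f_n(\xi)=P_sf(\xi^{(n)})$ is local, and $|P_sf-f_n|\le Ce^{-\delta n/2}\Psi$ for large $n$ by Lemma~\ref{lem:erase}. Integrate this inequality against $\mu$, and also against $P_t(\xi,\cdot)$ with $t\to\infty$. The results are
\[
|\mu(P_sf)-\mu(f_n)|\le Ce^{-\delta n/2}\qquad\text{and}\qquad|\mu(f)-\mu(f_n)|\le Ce^{-\delta n/2}.
\]
Thus $\mu(P_sf)=\mu(f)$, and $\mu$ is invariant.

\smallskip
\emph{3. Growth.} Let $j\ge1$ be an integer. As $\mu=\mu P_j$, the path on $[-j,-j+1]$ under $\mu$ is distributed as the path on $[0,1]$ of a solution with initial law $\mu$. By~\eqref{ineq:maximal},
\[
\mu\Big\{\sup_{-j\le s\le-j+1}V(\xi(s))\ge j^{2\varrho}\Big\}\le(1+c)M_k\,j^{-2\varrho k}.
\]
This is summable in $j$ if $2\varrho k>1$. Since $x^2+v^2\le CV$, the Borel--Cantelli lemma shows that $\mu(\C_\varrho)=1$.
\end{proof}

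\begin{proof}[Proof of Theorem~\ref{thm:unique}]
If $\nu$ is invariant and $f$ is local, then $\nu(f)=\nu(P_tf)\to\mu(f)$ by~\eqref{lim:TV} and dominated convergence. Hence $\nu=\mu$.
\end{proof}

\subsection{Proofs of the auxiliary lemmas}\label{sec:lemmas}

Continue two pasts $\xi,\zeta\in\X$ by the same $u$, as in~\eqref{form:u}, and set
\[
h=b_\zeta-b_\xi,\qquad J_T=\int_0^Th(t)^2\,\dd t,\qquad J=J_\infty.
\]
In this subsection, $\E$ is the expectation under $Q_\xi$. Both lemmas will follow from the bound
\begin{equation}\label{ineq:Hellinger}
\|Q_\xi-Q_\zeta\|^2\le1-\big(\E\,e^{-J/3}\big)^3.
\end{equation}
To prove it, note from~\eqref{eqn:u} and~\eqref{form:density} that the density of $Q_\zeta$ with respect to $Q_\xi$ on $\G_T$ is $Z=\exp\{\int_0^Th\,\dd W-J_T/2\}$. The variable $Z^{-1}e^{-J_T}$ is the same stochastic exponential with $-h$ in place of $h$, so its mean is at most $1$. By the H\"older and Cauchy--Schwarz inequalities,
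\begin{gather*}
\E\,e^{-J/3}\le\E\big[Z^{1/3}(Z^{-1}e^{-J_T})^{1/3}\big]\le\big(\E\sqrt Z\big)^{2/3},\\
\big(\tfrac12\E|Z-1|\big)^2\le\tfrac14\,\E\big(\sqrt Z-1\big)^2\,\E\big(\sqrt Z+1\big)^2=1-\big(\E\sqrt Z\big)^2.
\end{gather*}
Now $\frac12\E|Z-1|$ is the total variation distance on $\G_T$, which increases to $\|Q_\xi-Q_\zeta\|$ as $T\to\infty$. This proves~\eqref{ineq:Hellinger}.

We will estimate $h$ by the following consequence of~\eqref{ineq:memory}:
\begin{equation}\label{ineq:fading}
|F(\xi_t)-F(\zeta_t)|^2\le Ce^{-\delta r}\big(\Psi(\xi_t)+m(\zeta_t)\big)\qquad\text{if }\xi_t=\zeta_t\text{ on }[-r,0].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:erase}]
Let $\zeta=\xi^{(n)}$. Then $\f_\zeta=\f_\xi$, and for every $u$ the two continued paths agree on $[-n,\infty)$. The distance in the lemma is therefore at most $\|Q_\xi-Q_\zeta\|$. Moreover, $h(t)=F(\xi_t)-F(\zeta_t)$ and $m(\zeta_t)\le m(\xi_t)$. By~\eqref{ineq:fading} and~\eqref{ineq:moment},
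\[
\E J\le C\int_0^\infty e^{-\delta(n+t)}\,\E\,\Psi(\xi_t)\,\dd t\le Ce^{-\delta n}\Psi(\xi).
\]
By Jensen's inequality, the right-hand side of~\eqref{ineq:Hellinger} is at most $1-e^{-\E J}\le\E J$. As $\Psi\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
For every $u$ the two continued paths agree on $[1,\infty)$, so the distance in the lemma is again at most $\|Q_\xi-Q_\zeta\|$. By~\eqref{ineq:Hellinger}, it suffices to show that $Q_\xi(J\le C(R))\ge\frac12$.

On $[0,\infty)$ the two positions differ by $\f_\zeta-\f_\xi$. This function and its first two derivatives are bounded there by $C(R)$. Since $w(x+y)\le Cw(x)w(y)$, we obtain
\begin{equation}\label{ineq:m}
m(\zeta_t)\le m(\zeta)+C(R)\,m(\xi_t)\le C(R)\,\Psi(\xi_t),\qquad t\ge0.
\end{equation}
For $t\ge1$ we have $h(t)=F(\xi_t)-F(\zeta_t)$, and~\eqref{ineq:fading} applies with $r=t-1$. Together with~\eqref{ineq:m} and~\eqref{ineq:moment}, this gives $\E\int_1^\infty h^2\,\dd t\le C(R)$. By Markov's inequality, $\int_1^\infty h^2\,\dd t\le4C(R)$ with probability at least $\frac34$.

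For $t\le1$, use~\eqref{ineq:maximal} to choose $N=N(R)$ with $Q_\xi(\tau_N>1)\ge\frac34$. On this event, both positions, both velocities, $m(\xi_t)$ and $m(\zeta_t)$ are bounded on $[0,1]$ by a constant depending only on $R$. So is $h$, by~\eqref{ineq:memory} and the continuity of $U'$. The intersection of the two events has probability at least $\frac12$, as required.
\end{proof}

\appendix

\section{Well-posedness of~\texorpdfstring{\eqref{eqn:droplet}}{(1.1)}}\label{sec:well-posed}

This is the standard construction by Girsanov's theorem. The only estimates it uses are~\eqref{ineq:memory} and~\eqref{ineq:maximal}.

\begin{proof}[Proof of Proposition~\ref{prop:well-posed}]
For every $u\in\Omega$, the function $t\mapsto\Psi(\xi_t)$ is finite and continuous, so $\tau_N\to\infty$. Fix $T$ and put $\sigma=T\wedge\tau_N$. The drift $b_\xi$ is progressively measurable and, by~\eqref{ineq:memory}, bounded on $[0,\sigma]$ uniformly in $u$.

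By Girsanov's theorem, \eqref{eqn:u} holds up to time $\sigma$ under the probability $Z^\xi_\sigma\,\Wi$. Hence~\eqref{ineq:maximal} gives
\[
\E_\Wi Z^\xi_T\ge\E_\Wi\big[Z^\xi_\sigma;\,\tau_N>T\big]\ge1-N^{-1}\big(\Psi(\xi)+cM_1T\big).
\]
Letting $N\to\infty$, we see that the positive local martingale $Z^\xi$ is a martingale. It defines a probability $Q_\xi$ on $\Omega$, under which $W=u-\int_0^\cdot b_\xi\,\dd t$ is a Brownian motion. Then~\eqref{form:u} is a solution.

Conversely, take any solution, defined under a probability $\P$, and reweight $\P$ by
\[
\exp\Big\{-\int_0^\sigma b_\xi\,\dd W-\frac12\int_0^\sigma b_\xi^2\,\dd t\Big\}=1/Z^\xi_\sigma.
\]
Under the new probability, $W+\int_0^{\cdot\wedge\sigma}b_\xi\,\dd t$ is a Brownian motion, and it equals $u$ up to time $\sigma$. Thus $\P(u\in B,\,\tau_N>T)=\E_\Wi[Z^\xi_T;\,B\cap\{\tau_N>T\}]$ for $B\in\G_T$. Letting $N\to\infty$ shows that $u$ has law $Q_\xi$.

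The drift is jointly Borel in $(\xi,t,u)$, and a stochastic integral whose integrand depends measurably on a parameter has a jointly measurable version~\cite{SY}. So $\xi\mapsto Q_\xi$ is measurable by~\eqref{form:density}. Finally, condition $Q_\xi$ on $\G_t$. Under almost every conditional law, $\xi_t$ is deterministic and $W(t+\cdot)-W(t)$ is a Brownian motion for $(\G_{t+s})_{s\ge0}$. The shifted path is then a solution with initial past $\xi_t$, and uniqueness in law gives $P_{t+s}=P_tP_s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bakhtin}
Yu.~Bakhtin. Existence and uniqueness of a stationary solution of a nonlinear stochastic differential equation with memory. \emph{Theory Probab. Appl.}, 47:684--688, 2003.

\bibitem{BM}
Yu.~Bakhtin and J.~C. Mattingly. Stationary solutions of stochastic differential equations with memory and stochastic partial differential equations. \emph{Commun. Contemp. Math.}, 7:553--582, 2005.

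\bibitem{BWY}
J.~Bao, F.-Y. Wang, and C.~Yuan. Asymptotic log-Harnack inequality and applications for stochastic systems of infinite memory. arXiv:1710.01042, 2017.

\bibitem{BKL}
J.~Bricmont, A.~Kupiainen, and R.~Lefevere. Exponential mixing of the 2D stochastic Navier--Stokes dynamics. \emph{Comm. Math. Phys.}, 230:87--132, 2002.

\bibitem{BKS}
O.~Butkovsky, A.~Kulik, and M.~Scheutzow. Generalized couplings and ergodic rates for SPDEs and other Markov models. \emph{Ann. Appl. Probab.}, 30:1--39, 2020.

\bibitem{CPFB}
Y.~Couder, S.~Proti\`ere, E.~Fort, and A.~Boudaoud. Walking and orbiting droplets. \emph{Nature}, 437:208, 2005.

\bibitem{DF}
W.~Doeblin and R.~Fortet. Sur des cha\^{\i}nes \`a liaisons compl\`etes. \emph{Bull. Soc. Math. France}, 65:132--148, 1937.

\bibitem{EMS}
W.~E, J.~C. Mattingly, and Ya.~Sinai. Gibbsian dynamics and ergodicity for the stochastically forced Navier--Stokes equation. \emph{Comm. Math. Phys.}, 224:83--106, 2001.

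\bibitem{GW}
A.~Guillin and F.-Y. Wang. Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack inequality. \emph{J. Differential Equations}, 253:20--40, 2012.

\bibitem{HM}
M.~Hairer and J.~C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, pages 109--117. Birkh\"auser, 2011.

\bibitem{HMS}
M.~Hairer, J.~C. Mattingly, and M.~Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probab. Theory Related Fields}, 149:223--259, 2011.

\bibitem{IN}
K.~It\^o and M.~Nisio. On stationary solutions of a stochastic differential equation. \emph{J. Math. Kyoto Univ.}, 4:1--75, 1964.

\bibitem{KLS}
Yu.~M. Kabanov, R.~Sh. Liptser, and A.~N. Shiryaev. On the variation distance for probability measures defined on a filtered space. \emph{Probab. Theory Related Fields}, 71:19--35, 1986.

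\bibitem{MSH}
J.~C. Mattingly, A.~M. Stuart, and D.~J. Higham. Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise. \emph{Stochastic Process. Appl.}, 101:185--232, 2002.

\bibitem{NO}
H.~D. Nguyen and A.~U. Oza. The invariant measure of a walking droplet in hydrodynamic pilot--wave theory. arXiv:2210.11767, 2022.

\bibitem{NO2}
H.~D. Nguyen and A.~U. Oza. Exponential mixing in a hydrodynamic pilot--wave theory with singular potentials. arXiv:2410.08070, 2024.

\bibitem{ORB}
A.~U. Oza, R.~R. Rosales, and J.~W.~M. Bush. A trajectory equation for walking droplets: hydrodynamic pilot-wave theory. \emph{J. Fluid Mech.}, 737:552--570, 2013.

\bibitem{SY}
C.~Stricker and M.~Yor. Calcul stochastique d\'ependant d'un param\`etre. \emph{Z. Wahrsch. Verw. Gebiete}, 45:109--133, 1978.

\end{thebibliography}

\end{document}
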